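\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{steps}
  {\leavevmode\begin{list}{}{\leftmargin=5em\labelwidth=4.4em
   \labelsep=.6em\itemsep=.3ex}}
  {\end{list}}
\newcommand{\step}[1]{\item[\textsc{#1}]}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\xx}{\mathbf x}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Injective resolutions and local cohomology from stalks]
{Injective resolutions and local cohomology\\
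over semigroup rings, computed from stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated $\ZZ^d$-graded module over an affine
semigroup ring~$\kk[Q]$.  Helm and Miller proved that any finite part
of the minimal graded injective resolution of~$M$ is computable, and
that when $\kk[Q]$ is normal, the local cohomology of~$M$ with monomial
support has a computable sector partition.  We give short proofs of
both theorems from one observation: a graded piece of a monomial
localization of~$M$ is the cokernel of a scalar submatrix of its
presentation.  The first proof makes no distinction between normal and
nonnormal rings.  The second uses neither injective resolutions nor
Gr\"obner bases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Injective modules and local cohomology modules are seldom finitely
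generated, so the usual algorithms of commutative algebra do not apply
to them.  Helm and Miller \cite{HM05} showed that in the $\ZZ^d$-graded
category over an affine semigroup ring, both can nevertheless be
described by finite data and computed.  The purpose of this paper is to
reprove their two main theorems by a much shorter route.

The setting is the following.  Let $Q \subseteq \ZZ^d$ be a finitely
generated submonoid that generates the group~$\ZZ^d$ and has no nonzero
units.  Let $R = \kk[Q]$ be its algebra over a field~$\kk$.  A face~$F$
of~$Q$ and a vector $\alpha \in \ZZ^d$ determine a graded injective
module $\kk\{\alpha+F-Q\}$, with one basis vector for each point of
$\alpha+F-Q$.  A map between finite sums of such modules is recorded by
a \emph{monomial matrix}, which is a scalar matrix whose rows and
columns are labeled by the summands.

\begin{thm}[{\cite[Theorems 1.1 and 4.7]{HM05}}]\label{t:inj}
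There is an algorithm that, given~$Q$, a presentation of a finitely
generated $\ZZ^d$-graded $R$-module~$M$, and an integer $n \geq 0$,
computes the part $0 \to M \to J^0 \to \cdots \to J^n$ of a minimal
$\ZZ^d$-graded injective resolution.  Each $J^i$ is returned as a
finite sum of modules $\kk\{\alpha+F-Q\}$, and each map as a monomial
matrix.
\end{thm}

A homomorphism from a module~$N$ to $\kk\{\alpha+F-Q\}$ is the same as
a linear functional on one vector space, the \emph{stalk} of~$N$ at
$\alpha+F-Q$.  If $N$ is the cokernel of a monomial matrix, then its
stalks are cokernels of submatrices (Section~\ref{sec:stalks}).  An
injective hull is obtained by choosing functionals dual to the socles
of the stalks (Section~\ref{sec:hulls}).  The degrees of generators of
$\Ext^i(\kk[F],M)$ tell us which finitely many stalks to examine at the
$i$th step (Section~\ref{sec:injres}).  That is the whole proof.

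The second theorem is stated in terms of the following data structure.

\begin{defn}[{\cite[Definition 1.2]{HM05}}]\label{d:sector}
A \textbf{sector partition} of a $\ZZ^d$-graded $R$-module~$H$ consists
of the following.
\begin{enumerate}
\item A partition of~$\ZZ^d$ into finitely many \textbf{sectors}.  Each
is the set of lattice points in a finite disjoint union of rational
polyhedra, cut out by half-spaces whose boundaries are parallel to
facets of~$Q$.
\item For each sector~$S$, a finite-dimensional vector space~$H_S$ and
isomorphisms $H_\alpha \cong H_S$ for all $\alpha \in S$.
\item For each pair of sectors $S,T$ such that $T-S$ meets~$Q$, a
linear map $H_S \to H_T$.  Under the isomorphisms in~(2), it must agree
with $\xx^{\beta-\alpha}\colon H_\alpha \to H_\beta$ for all
$\alpha \in S$ and $\beta \in T$ with $\beta-\alpha \in Q$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{HM05}}]\label{t:sector}
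There is an algorithm that, given a saturated~$Q$, a presentation of a
finitely generated $\ZZ^d$-graded $R$-module~$M$, a monomial ideal~$I$,
and an integer~$i$, computes a sector partition of~$H^i_I(M)$.
\end{thm}

Our proof is independent of Theorem~\ref{t:inj}.  Each graded piece of
the \v Cech complex of~$M$ is a complex of stalks, so it depends only
on which submatrices of the presentation occur
(Section~\ref{sec:types}).  For saturated~$Q$, linear inequalities
decide which ones do (Section~\ref{sec:lc}).  The argument gives
slightly more than the theorem asks.  Each sector is a single
polyhedron, the sectors depend only on~$Q$ and the degrees in the
presentation, and for fixed~$d$ the computation takes polynomially many
steps.

\subsection*{Historical context}

The proof in \cite{HM05} approximates injective modules by their
finitely generated $Q$-graded parts.  To take cokernels, it needs
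generators for irreducible ideals.  These come from lattice points in
certain polytopes when $Q$ is saturated, and from a further algorithm
when it is not.  A result from \cite{HM03} then supplies a shift of~$M$
after which the approximation loses nothing.  Sector partitions are
finally extracted from the injective resolution.  None of these steps
occurs here.  We do keep from \cite{HM05} the data structures, the
localized socles of its Section~3.1, the use of Ext to locate Bass
numbers, and the cutting of~$\ZZ^d$ by hyperplanes parallel to facets.
The algorithms of \cite{HM05} are implemented in OSCAR \cite{OSCAR},
several of them for saturated semigroups only.  Over polynomial rings,
later algorithms for related presentations appear in \cite{Len24,GOS}.

The closest precedent for our first algorithm is that of Brown and
Draganov \cite{BD}.  They resolve sheaves on a finite poset by linear
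algebra on labeled matrices, and their ``maximal vectors'' play the
part of our socles.  Algorithm~\ref{a:inj} can be read as their
procedure carried over to the infinite poset of sets $\alpha+F-Q$, with
Ext providing the finiteness.  Lemmas~\ref{l:hom} and~\ref{l:ext} and
Proposition~\ref{p:hull} are forms of classical facts about graded
Matlis duality, Bass numbers, and injective hulls; see \cite{GW} and
\cite[Chapter~11]{MS}.  Socles along faces, and their use in detecting
injectivity, are developed much further by Miller \cite{Mil20}.  We
prove everything that we need from this theory.

The closest precedent for our second algorithm is the \v Cech complex
argument of Eisenbud, Musta\c t\u a, and Stillman
\cite[Theorem~1.1]{EMS}, which treats a polynomial ring as a module
over itself.  Matusevich and Yu \cite{MY} classify graded pieces of the
Ishida complex in a similar spirit, for support in the maximal ideal.
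That finitely presented modules are constant on finitely many regions
is familiar from the theory of tame modules \cite{MilPoset}.  Dao,
Miller, Monta\~no, O'Neill, and Woods \cite{DMMOW} show that local
cohomology preserves constructibility, a form of tameness defined by
Presburger arithmetic.  Our contribution is to observe that these
elementary ideas suffice for both theorems in full.

\subsection*{Conventions and notation}

Modules and submodules are $\ZZ^d$-graded, and homomorphisms have
degree~$0$.  Injectivity refers to this category.  An \textbf{injective
hull} is an embedding into an injective module whose image meets every
nonzero submodule nontrivially.  An injective resolution is
\textbf{minimal} if it is built from successive injective hulls of
cokernels.  The modules $\Ext^i(\kk[F],N)$ are taken over~$R$, with the
$\ZZ^d$-grading that comes from a graded free resolution of~$\kk[F]$.

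Write $\alpha \preceq \beta$ if $\beta-\alpha \in Q$.  A \textbf{face}
$F$ is the zero set in~$Q$ of a linear functional that is nonnegative
on~$Q$; we say that the functional \textbf{cuts out}~$F$.  The prime
monomial ideals of~$R$ are exactly the ideals
$P_F = \langle \xx^q \mid q \in Q \setminus F\rangle$
\cite[Chapter~7]{MS}, and $\kk[F] = R/P_F$.  The semigroup is
\textbf{saturated} if it contains all lattice points of its real cone.
This is assumed only in Section~\ref{sec:lc}.

The input for~$Q$ is a finite generating set, from which its faces are
found by linear programming.  We assume that arithmetic in~$\kk$ is
effective.  Beyond linear algebra we call two standard routines, both
also used in \cite{HM05}.  One decides whether a system of rational
linear inequalities has an integer solution \cite{Sch}.  The other
finds homogeneous generators for Ext of two finitely presented graded
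modules, by Gr\"obner bases \cite[Chapter~15]{Eis}.

\section{Stalks and monomial matrices}\label{sec:stalks}

In this section $Q$ is arbitrary.  A \textbf{directed downset} is a
nonempty set $D \subseteq \ZZ^d$ such that $D-Q \subseteq D$ and any
two elements of~$D$ have an upper bound in~$D$.  The examples we need
are the sets $\alpha+G-Q$ for submonoids $G \subseteq Q$; in these,
$\alpha+G$ is cofinal.  When $G$ is a face, the downset is called
\textbf{coprincipal}.

\begin{defn}
The \textbf{stalk} of a module~$N$ at a directed downset~$D$ is the
direct limit $N_D = \varinjlim_{\beta \in D} N_\beta$, taken along
multiplication by monomials.  An inclusion $D \subseteq E$ of directed
downsets induces a \textbf{transition map} $N_D \to N_E$.
\end{defn}

The functor $N \mapsto N_D$ is exact, being a direct limit over a
directed set.

Let $T$ be a directed downset or a translate $a+Q$.  Write $\kk\{T\}$
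for the module with basis $\{\xx^\beta \mid \beta \in T\}$ in which
$\xx^q \cdot \xx^\beta$ is $\xx^{q+\beta}$ if $q+\beta \in T$ and is
zero otherwise.  We call these modules \textbf{basic}.  Note that
$\kk\{a+Q\}$ is free on one generator of degree~$a$.

\begin{lemma}\label{l:hom}
For a directed downset~$D$, passing to stalks at~$D$ gives a natural
isomorphism $\Hom(N,\kk\{D\}) \cong \Hom_\kk(N_D,\kk)$.  In particular,
$\kk\{D\}$ is injective.
\end{lemma}

\begin{proof}
A homomorphism $N \to \kk\{D\}$ is a family of functionals
$\lambda_\beta\colon N_\beta \to \kk$, for $\beta \in D$, such that
$\lambda_\gamma \circ \xx^{\gamma-\beta} = \lambda_\beta$ whenever
$\beta \preceq \gamma$ in~$D$.  Such a family is a functional on the
direct limit.  Hence $\Hom(-,\kk\{D\})$ is exact.
\end{proof}

Consider a homomorphism
$\bigoplus_u \kk\{T_u\}\,e_u \to \bigoplus_v \kk\{T'_v\}\,e'_v$ between
finite sums of basic modules.  A \textbf{monomial matrix} for it is a
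scalar matrix $(\lambda_{uv})$, with row labels~$T_u$ and column
labels~$T'_v$, such that
\[
  \xx^\beta e_u \longmapsto
  \sum_{v \,:\, \beta \in T'_v} \lambda_{uv}\,\xx^\beta e'_v
  \qquad\text{for all } \beta \in T_u.
\]
For example, a homogeneous presentation matrix of~$M$ becomes a
monomial matrix when its monomials are erased and its coefficients are
kept.

Call the label $a+Q$ \textbf{visible} at~$D$ if $a \in D$, and call a
directed downset~$E$ \textbf{visible} at~$D$ if $D \subseteq E$.

\begin{lemma}\label{l:sub}
Let $J = \bigoplus_u \kk\{T_u\}\,e_u$ be a finite sum of basic modules,
and let $D \subseteq E$ be directed downsets.
\begin{enumerate}
\item The stalk $J_D$ has a basis consisting of the $e_u$ with $T_u$
visible at~$D$.
\item The transition map $J_D \to J_E$ sends $e_u$ to~$e_u$ if $T_u$ is
visible at~$E$, and to~$0$ otherwise.
\item A map with a monomial matrix acts on stalks at~$D$ by the
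submatrix of rows and columns visible at~$D$.
\item The map $J \to \kk\{D\}$ given by a functional~$\lambda$ on~$J_D$
has a one-column monomial matrix, whose entry in row~$u$ is
$\lambda(e_u)$ if $T_u$ is visible at~$D$ and is~$0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A visible label contains all sufficiently large elements of~$D$.  An
invisible one contains no sufficiently large element of~$D$.  Indeed,
if $a \notin D$, then $a+Q$ misses~$D$; and if $\gamma \in D$ lies
outside a downset, then so does every $\beta \succeq \gamma$.  Thus for
all large $\beta \in D$, the space $J_\beta$ has the basis
$\xx^\beta e_u$ indexed by the visible labels, and multiplication by
monomials matches these bases.  This proves (1) and~(3).  It also shows
that for any $\beta \in D \cap T_u$, the image of $\xx^\beta e_u$
in~$J_D$ is $e_u$ if $T_u$ is visible at~$D$ and is~$0$ otherwise.  This
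gives~(4), and the same statement for~$E$ gives~(2).
\end{proof}

For coprincipal downsets, visibility can be decided.

\begin{lemma}\label{l:incl}
Let $F$ and $G$ be faces.  Then $\alpha+F-Q \subseteq \gamma+G-Q$ if
and only if $F \subseteq G$ and $\alpha \in \gamma+G-Q$.  In
particular, a coprincipal downset determines its face.  Membership in,
and inclusion between, coprincipal downsets are decidable.
\end{lemma}

\begin{proof}
The conditions are sufficient because $\gamma+G-Q$ is stable under
adding~$G$ and subtracting~$Q$.  Conversely, a functional cutting
out~$G$ is bounded above on $\gamma+G-Q$.  If the inclusion holds, the
functional is bounded on~$F$, so it vanishes there.  Finally,
$\alpha \in \gamma+G-Q$ asks for a nonnegative integer solution to a
linear system, with one unknown for each generator of~$G$ and one for
each generator of~$Q$.
\end{proof}

By exactness and these two lemmas, if $N$ is the cokernel of a monomial
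matrix with free or coprincipal labels, then its stalks at coprincipal
downsets, and the transition maps between them, are computable by
linear algebra.

\section{Injective hulls from socles}\label{sec:hulls}

Here too $Q$ is arbitrary.  All downsets in this section and the next
are coprincipal.

\begin{defn}
The \textbf{socle} of~$N$ at $D = \alpha+F-Q$ is the subspace
$\soc_D N = (0:_N P_F)_D$ of~$N_D$.
\end{defn}

The functor $\soc_D$ is additive and left exact.  On stalks,
multiplication by~$\xx^q$ induces the transition map $N_D \to N_{q+D}$.
The generators of~$Q$ outside~$F$ give a finite generating set
for~$P_F$, so exactness of stalks yields
\begin{equation}\label{eq:soc}
  \soc_D N \;=\; \bigcap_q\, \ker(N_D \to N_{q+D}).
\end{equation}
Here $q$ may range either over those generators or over all of
$Q \setminus F$.

\begin{lemma}\label{l:soc}
\begin{enumerate}
\item $\soc_D \kk\{E\}$ equals $\kk$ if $D = E$, and is zero otherwise.
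\item If $\soc_D N = 0$ for every~$D$, then $N = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D = \alpha+F-Q$ and $E = \gamma+G-Q$.  By Lemma~\ref{l:sub}
and~\eqref{eq:soc}, the socle is~$\kk$ if $D \subseteq E$ and
$q+D \not\subseteq E$ for all $q \in Q \setminus F$; otherwise it is
zero.  This condition holds for $D = E$, because a functional cutting
out~$F$ is larger at $q+\alpha$ than anywhere on~$D$.  Now suppose
$D \subsetneq E$, so that $F \subseteq G$.  If $F \neq G$, then any
$q \in G \setminus F$ has $q+D \subseteq E$.  If $F = G$, write
$\alpha = \gamma+f-q$ with $f \in F$ and $q \in Q$.  Then
$q+D = E \neq D$, which forces $q \notin F$.  In both cases the
condition fails.

(2) Suppose $N \neq 0$.  Choose a nonzero homogeneous $y \in N$ whose
annihilator is maximal among the annihilators of such elements.  This
annihilator is a prime monomial ideal~$P_F$.  No $\xx^f$ with $f \in F$
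kills~$y$, so $y$ has nonzero image in $\soc_D N$ for
$D = \deg(y)+F-Q$.
\end{proof}

\begin{prop}\label{p:hull}
Suppose that the numbers $\mu_D = \dim_\kk \soc_D N$ have a finite sum.
For each~$D$, choose $\mu_D$ functionals on~$N_D$ that restrict to a
basis for the dual of $\soc_D N$.  Then the map
\[
  \varphi\colon N \longrightarrow J = \bigoplus_D \kk\{D\}^{\mu_D}
\]
given by these functionals is bijective on all socles and is an
injective hull.
\end{prop}

\begin{proof}
By Lemma~\ref{l:soc}(1), $\soc_D J = \kk^{\mu_D}$, with one coordinate
for each copy of~$\kk\{D\}$.  The coordinates of
$\soc_D N \to \soc_D J$ are the functionals chosen at~$D$, so this map
is bijective.  By left exactness, all socles of $\ker\varphi$ vanish,
and $\varphi$ is injective by Lemma~\ref{l:soc}(2).  If a submodule
$U \subseteq J$ meets $\varphi(N)$ in zero, then
$\soc_D N \oplus \soc_D U$ embeds in $\soc_D J$.  The first summand
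already fills the target.  So all socles of~$U$ vanish, and $U = 0$.
Finally, $J$ is injective by Lemma~\ref{l:hom}.
\end{proof}

\section{Computing injective resolutions}\label{sec:injres}

We continue with arbitrary~$Q$.  To iterate Proposition~\ref{p:hull},
we need a finite list of downsets that accounts for all socles of the
current cokernel.  This list can be obtained from~$M$ in advance.

\begin{lemma}\label{l:ext}
Let $N^0 = M$ be finitely generated.  For $0 \leq j < i$, let
$0 \to N^j \to J^j \to N^{j+1} \to 0$ be exact, with $J^j$ injective
and $N^j \to J^j$ bijective on all socles.  Then for $D = \alpha+F-Q$,
\[
  \soc_D N^i \;\cong\; \Ext^i(\kk[F],M)_D.
\]
If this space is nonzero, then every homogeneous generating set of
$\Ext^i(\kk[F],M)$ has an element whose degree~$\gamma$ satisfies
$D = \gamma+F-Q$.
\end{lemma}

\begin{proof}
We have $\Ext^0(\kk[F],N) = (0:_N P_F)$, which settles the isomorphism
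for $i = 0$.  For $i > 0$, take stalks in the long exact sequence for
Ext to get
\[
  \soc_D N^{i-1} \to \soc_D J^{i-1} \to \soc_D N^i \to
  \Ext^1(\kk[F],N^{i-1})_D \to 0.
\]
The first arrow is onto, so the third is bijective.  Dimension shifting
gives $\Ext^1(\kk[F],N^{i-1}) \cong \Ext^i(\kk[F],M)$.

If the stalk of $\Ext^i(\kk[F],M)$ at~$D$ is nonzero, then this module
is nonzero in some degree $\alpha+f$ with $f \in F$.  It is killed
by~$P_F$, so $\alpha+f = \gamma+f'$ for the degree~$\gamma$ of some
generator and some $f' \in F$.  Hence $D = \gamma+F-Q$.
\end{proof}

We number the two terms of a free presentation as $J^{-2}$ and~$J^{-1}$,
so that the first step of the algorithm looks like all the others.

\begin{alg}\label{a:inj}
\begin{steps}
\step{input} an integer $n \geq 0$ and a monomial matrix
$J^{-2} \to J^{-1}$ of free modules with cokernel~$M$
\step{output} monomial matrices for $J^{-1} \to J^0 \to \cdots \to J^n$
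\step{for} $i = 0,\dots,n$ \textsc{do}
\begin{enumerate}
\item Let $N^i = \coker(J^{i-2} \to J^{i-1})$, stored as the matrix
that defines it.
\item For each face~$F$, compute finitely many homogeneous generators
of $\Ext^i(\kk[F],M)$.  List the downsets $\gamma+F-Q$, where $\gamma$
runs over their degrees.  Let $X$ be the combined list, with
repetitions removed.
\item For each $D \in X$, compute $N^i_D$ and $\soc_D N^i$ by
Lemma~\ref{l:sub} and~\eqref{eq:soc}.  Choose functionals on~$N^i_D$
that restrict to a basis for the dual of the socle.
\item Pull each chosen functional back to~$J^{i-1}_D$, and write it as
a column labeled~$D$, as in Lemma~\ref{l:sub}(4).  These columns define
$J^i$ and the matrix for $J^{i-1} \to J^i$.
\end{enumerate}
\end{steps}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{t:inj}]
Every step is effective by Section~\ref{sec:stalks} and the standard
computation of Ext.  By construction, $J^{i-1} \to J^i$ factors through
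a map $N^i \to J^i$, whose cokernel is~$N^{i+1}$.  We claim that
$N^i \to J^i$ is an injective hull that is bijective on all socles.
Assume this for all smaller indices.  By Lemma~\ref{l:ext}, the socles
of~$N^i$ vanish outside the finite set~$X$.  Each socle is
finite-dimensional, being a subquotient of a stalk of~$J^{i-1}$.  So
Proposition~\ref{p:hull} proves the claim.  Since $N^0 = M$, the output
is the required part of a minimal injective resolution.  Its first
matrix lists the images in~$J^0$ of the generators of~$M$.
\end{proof}

\begin{example}
Let $Q \subset \ZZ$ be generated by $2$ and~$3$, and let
$M = J^{-1} = R$.  For $i = 0$, the only nonzero Ext module is
$\Ext^0(R,R) = R$.  So $X = \{\ZZ\}$ and $J^0 = \kk\{\ZZ\}$.  For
$i = 1$, the only nonzero one is $\Ext^1(\kk,R)$, which is a copy
of~$\kk$ in degree~$1$.  So $X$ consists of $D = 1-Q$.  The label~$Q$
of~$J^{-1}$ is invisible at~$D$ but visible at $2+D$ and~$3+D$.  Hence
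$N^1_D = \kk$ and $N^1_{2+D} = N^1_{3+D} = 0$, and we obtain
\[
  0 \to R \to \kk\{\ZZ\} \to \kk\{1-Q\} \to 0.
\]
The last term vanishes in every degree belonging to~$Q$.  It would be
missed by $Q$-graded approximation of the unshifted module, but it
causes no difficulty here.
\end{example}

\section{Sector partitions from presentations}\label{sec:types}

This section still allows arbitrary~$Q$, and it relies only on
Section~\ref{sec:stalks}.  Fix a free presentation of~$M$, and let
$A \subset \ZZ^d$ be the finite set of degrees of its generators and
relations.  Let $I = \langle \xx^{b_1},\dots,\xx^{b_r}\rangle$, and put
$b_\sigma = \sum_{j \in \sigma} b_j$ for
$\sigma \subseteq \{1,\dots,r\}$.  The graded module $H^i_I(M)$ is the
$i$th cohomology of the \v Cech complex~$C$ \cite[Chapter~13]{MS}.  Its
terms are
\[
  C^p = \bigoplus_{|\sigma| = p} M[\xx^{-b_\sigma}],
\]
and its differentials are alternating sums of localization maps.  Set
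$D(\alpha,\sigma) = \alpha + \NN b_\sigma - Q$, and define the
\textbf{type} of $\alpha \in \ZZ^d$ to be the finite set
\[
  t(\alpha) = \{(a,\sigma) \mid a \in A \cap D(\alpha,\sigma)\}.
\]

\begin{prop}\label{p:types}
Suppose $\ZZ^d$ is partitioned into finitely many nonempty sets on each
of which the type is constant.  Then $H = H^i_I(M)$ has data as in
parts (2) and~(3) of Definition~\ref{d:sector} for this partition.  The
spaces~$H_S$ and maps $H_S \to H_T$ are computable from the types and
the presentation by linear algebra.
\end{prop}

\begin{proof}
Both $M[\xx^{-b_\sigma}]_\alpha$ and the stalk $M_{D(\alpha,\sigma)}$
are the direct limit of the sequence
$M_\alpha \to M_{\alpha+b_\sigma} \to M_{\alpha+2b_\sigma} \to \cdots$.
Under this identification, the class of $y \in M_\gamma$ in the stalk
corresponds to $\xx^{\alpha-\gamma}y$.  Thus the localization maps are
the transition maps for
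$D(\alpha,\sigma) \subseteq D(\alpha,\sigma')$, where
$\sigma \subseteq \sigma'$.  Likewise, for $\alpha \preceq \beta$,
multiplication by $\xx^{\beta-\alpha}$ is the transition map for
$D(\alpha,\sigma) \subseteq D(\beta,\sigma)$.

By Lemma~\ref{l:sub}, $M_{D(\alpha,\sigma)}$ is the cokernel of the
scalar submatrix formed by the generators and relations whose
degrees~$a$ satisfy $(a,\sigma) \in t(\alpha)$.  Every transition map
between these cokernels sends each generator to itself.  Therefore
$C_\alpha$ is identified with an explicit complex $C(t(\alpha))$ of
finite-dimensional vector spaces that depends only on~$t(\alpha)$.  For
$\alpha \preceq \beta$, multiplication by $\xx^{\beta-\alpha}$ becomes
the chain map $C(t(\alpha)) \to C(t(\beta))$ that sends each generator
to itself, and this depends only on the two types.  Take $H_S$ to be
the $i$th cohomology of $C(t(\alpha))$ for $\alpha \in S$, and take
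$H_S \to H_T$ to be induced by that chain map.
\end{proof}

\section{Computing local cohomology with monomial support}
\label{sec:lc}

Now assume that $Q$ is saturated.  Then there are integer linear
functionals $\tau_1,\dots,\tau_\ell$, one for each facet, such that
$Q = \{\beta \in \ZZ^d \mid \tau_j(\beta) \geq 0 \text{ for all } j\}$.
The condition $a \in D(\alpha,\sigma)$ says that, for some $c \in \NN$,
we have $\tau_j(a) \leq \tau_j(\alpha) + c\,\tau_j(b_\sigma)$ for
all~$j$.  Taking $c$ large shows that
\begin{equation}\label{eq:type}
  (a,\sigma) \in t(\alpha) \iff
  \tau_j(a) \leq \tau_j(\alpha)
  \text{ for all $j$ with } \tau_j(b_\sigma) = 0.
\end{equation}

\begin{alg}\label{a:lc}
\begin{steps}
\step{input} a saturated~$Q$, a presentation of~$M$, generators of~$I$,
and~$i$
\step{output} a sector partition of $H = H^i_I(M)$
\step{do}
\begin{enumerate}
\item Begin with the single polyhedron~$\RR^d$.  For each~$j$ and each
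$a \in A$, replace every current polyhedron by its intersections with
$\{\tau_j \geq \tau_j(a)\}$ and $\{\tau_j \leq \tau_j(a)-1\}$,
discarding those with no lattice points.  The sectors are the sets of
lattice points in the final polyhedra.
\item Read off the type of each sector from~\eqref{eq:type}.
\item For each pair of sectors $S,T$, decide whether there are
$\alpha \in S$ and $\beta \in T$ with $\tau_j(\beta-\alpha) \geq 0$ for
all~$j$.
\item Compute the spaces~$H_S$, and the maps for the pairs found
in~(3), by Proposition~\ref{p:types}.
\end{enumerate}
\end{steps}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{t:sector}]
The sectors from step~(1) partition~$\ZZ^d$ and have the shape required
by Definition~\ref{d:sector}(1).  Each inequality
$\tau_j(a) \leq \tau_j(\alpha)$ has a constant, known truth value on
each sector.  By~\eqref{eq:type}, the type is therefore constant on
each sector, and Proposition~\ref{p:types} applies.  The tests in steps
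(1) and~(3) are integer feasibility problems.
\end{proof}

The cost of this algorithm is easy to bound.

\begin{prop}
Algorithm~\ref{a:lc} produces at most
$\sum_{e=0}^d \binom{\ell|A|}{e}$ sectors.  For fixed~$d$, with the
$\tau_j$ included in the input and each operation in~$\kk$ counted as
one step, all of the modules $H^i_I(M)$ are computed in polynomial
time.
\end{prop}

\begin{proof}
At every stage of step~(1), distinct polyhedra lie in distinct regions
of the arrangement of the hyperplanes $\tau_j = \tau_j(a) - \frac12$
used so far.  The stated sum is the usual bound on the number of
regions formed by $\ell|A|$ hyperplanes in~$\RR^d$.  So there are
polynomially many feasibility tests.  Each has at most $2d$ unknowns
and hence takes polynomial time \cite{Len83}.  Local cohomology
vanishes for $i > d = \dim R$, so only the polynomially many
subsets~$\sigma$ with $|\sigma| \leq d+1$ are needed.  Each contributes
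the cokernel of a submatrix of the presentation.
\end{proof}

\begin{remark}
Saturation cannot simply be dropped from Theorem~\ref{t:sector}.  Let
$Q$ be generated by $(2,0)$, $(0,1)$, and $(1,1)$, and take $I = 0$.
The Hilbert function of $H^0_I(R) = R$ alternates between $1$ and~$0$
along the positive horizontal axis, so no finite polyhedral partition
makes it constant.  On the other hand, Proposition~\ref{p:types}
applies for every~$Q$ to the partition of~$\ZZ^d$ by type.  Its parts
are Boolean combinations of the sets $a + Q - \NN b_\sigma$, and so are
defined by explicit formulas of Presburger arithmetic, the decidable
first-order theory of $(\ZZ,+,\leq)$.  Whether a type occurs, and
whether $T-S$ meets~$Q$, are sentences of that theory.  Thus
Theorem~\ref{t:sector} holds for all affine semigroups if sectors are
allowed to be Presburger sets.  This is one form of the refinement
asked for in \cite[Remark~6.7]{HM05}; compare the constructibility
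results of \cite{DMMOW}.
\end{remark}

\end{document}
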